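\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Aztec rectangles with holes inside the arctic circle]
{The asymptotic number of perfect matchings of Aztec rectangles with
holes inside the arctic circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic number of perfect matchings, constant included, of a
large Aztec rectangle from which a fixed number of vertices have been deleted
inside the inscribed circle. The holes may have either colour, and they need
not lie near a symmetry axis or on a common line. The answer is a product of
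Coulomb type. For the proof we evaluate Krattenthaler's multiple sums
asymptotically, and we join different rows by the Cauchy identity for skew
Schur functions.
\end{abstract}

\maketitle

\section{Introduction}

Cut the rectangle $[-N/2,N/2]\times[-M/2,M/2]$ into unit squares, mark the
midpoints of their sides, and join two marked points if their distance is
$1/\sqrt2$. This graph is the $M\times N$ \emph{Aztec rectangle}. It has
$M+1$ \emph{short rows} of $N$ vertices, which alternate with $M$ \emph{long
rows} of $N+1$ vertices. Give the vertices of short rows the \emph{charge}
$+1$, and those of long rows the charge $-1$. If some vertices are deleted,
then perfect matchings can exist only if these ``holes'' have total charge
$N-M$.

Ciucu \cite{Ci1} gave a product formula for the number of perfect matchings
when the holes lie on a symmetry axis. Krattenthaler
\cite[Theorems~11 and 12]{Kr} let them lie on any one row, $d$ steps from the
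axis, and obtained a $\lfloor d/2\rfloor$-fold sum. It is a product if
$d\le1$ (see also \cite{HG}), or if the remaining vertices of the row form an
arithmetic or geometric progression. Later work includes a simpler expression
for $d=2$ \cite{BCL}, determinants for a run of an even number of holes
\cite{Is}, and a reduction of certain larger holes to the same sums
\cite{Ci4}.

The interaction of distant holes has been studied since Fisher and Stephenson
\cite{FS} and Hartwig \cite{Ha}. Dub\'edat \cite{Du} proved that it obeys
Coulomb's law in the whole plane. In an Aztec rectangle the local statistics
change from point to point, and they are frozen outside the inscribed
(``arctic'') circle. Here the strongest results that we know of are those of
Ciucu \cite{Ci2}, \cite[Sec.~8]{Ci3}, who found the asymptotics for very
general defects \emph{on the symmetry axis}, starting from the product
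formula. For a field-theoretic description of the interior of the circle see
\cite{ADSV}.

In this paper the holes leave the axis, and they also leave the common line.
Suppose that $p$ vertices $v_1,\dots,v_p$ with charges $q_1,\dots,q_p$ are
deleted, where $q_1+\dots+q_p=N-M$, and write $v_i=\frac N2(\xi_i,\eta_i)$. Put
\begin{equation}\label{dist}
\dd_{ij}=\sqrt{(\xi_i-\xi_j)^2+(\eta_i-\eta_j)^2-(\xi_i\eta_j-\xi_j\eta_i)^2}.
\end{equation}
This is the distance of the two points, multiplied by half the length of the
chord of the unit circle through them. If $v$ is the $(i+1)$-st vertex of its
row and the $(j+1)$-st vertex of its column, put
\begin{equation}\label{wt}
\wt(v)=\binom{N-1}i\Big/\binom Mj\qquad\text{or}\qquad
\wt(v)=\binom{M-1}j\Big/\binom Ni,
\end{equation}
according to whether the row is short or long. We shall prove that, as
$N\to\infty$, the number of perfect matchings is asymptotic to
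\begin{equation}\label{mono}
2^{\frac{2MN+M+N-(N-M)^2}4}
\prod_{i=1}^p\frac{2^{1/3}e^{1/4}\sqrt{\wt(v_i)}}{\mathsf A^3N^{1/4}}
\left(\frac{1-\xi_i^2-\eta_i^2}{(1-\xi_i^2)(1-\eta_i^2)}\right)^{1/8}
\prod_{i<j}\dd_{ij}^{\,q_iq_j/2},
\end{equation}
where $\mathsf A$ is the Glaisher--Kinkelin constant. The hypotheses are that
the points $(\xi_i,\eta_i)$ stay in a compact subset of the open unit disc,
and that any two holes lie either on the same row, at a distance tending to
infinity, or on rows whose distance is of order $N$. Our main result,
Theorem~\ref{main}, allows horizontal runs of holes as well. Its special case
of one row turns Krattenthaler's sums, asymptotically, into products, even if
the number of summations is proportional to $N$. Another special case is the
monomer--monomer correlation of the Aztec diamond at any two distinct points
of the disc (Corollary~\ref{two}). We do not treat holes on or outside the
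circle, or a growing number of holes.

Several known ideas enter the proof. Krattenthaler's sum is a Hankel
determinant, and we find that a hole changes it only by a bounded factor. We
show that this factor is local, and then read it off from one solvable
example. Such a strategy is familiar from Toeplitz determinants with singular
symbols \cite{Ba}; our example comes from spin chains \cite{SLSS,SV}. The use
of Krawtchouk polynomials for passing from row to row goes back to Johansson
\cite{Jo}. In this basis a holey row turns out to act, in the limit, through
skew Schur functions, so that the final summation is the one that normalizes
the Schur process of Okounkov and Reshetikhin \cite{OR}.

Section~2 collects three lemmas. The multiple sum is evaluated in Section~3,
and the Schur functions appear in Section~4. In Section~5 we state and prove
an exact formula for holes on several rows and our main result. The statement
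of the latter can be read independently of Sections~2--4.

\section{Three auxiliary lemmas}

For a finite set $A$ of real numbers, $\Delta(A)$ is the product of the
positive differences of its elements. Barnes' function, with $G(1)=1$ and
$G(z+1)=\Gamma(z)G(z)$, is denoted by $G$. The letter $C$ stands for
constants which do not depend on the large parameter.

Let $T=\{t_1<t_2<\cdots\}$ be finite. Put $\sigma(t_j)=(-1)^{j-1}$,
$O=\{t_1,t_3,\dots\}$, $E=\{t_2,t_4,\dots\}$, and
\[
Z_m(T)=\sum_{A\subseteq T,\ |A|=m}\Delta(A)\Delta(T\setminus A).
\]
The first lemma is \cite[Theorem~11]{Kr}, stripped of its prefactor.

\begin{lemma}\label{L1}
Let $|T|=m+m'$ and $r=\lfloor|m-m'|/2\rfloor$. Then
$Z_m(T)=2^{\min(m,m')}\Delta(O)\Delta(E)\,\Sigma_r(T)$, where
\[
\Sigma_r(T)=\sum_{K\subseteq E,\ |K|=r}\Delta(K)^2\prod_{e\in K}\nu(e),
\qquad
\nu(e)=\prod_{t\in T\setminus\{e\}}|e-t|^{\sigma(t)}.
\]
\end{lemma}

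\begin{proof}
We use Laplace expansion, as Tesler did for $m=m'$ (see \cite[Sec.~1]{Kr}).
Let $m\le m'$. The matrix with rows $t\in T$ and with columns $t^j$, $0\le
j<m'$, and $\sigma(t)t^j$, $0\le j<m$, has determinant $\pm Z_m(T)$, by
expansion along the last $m$ columns. Column operations replace $\sigma(t)$
by $\sigma(t)-1$. The same expansion now gives
$Z_m(T)=2^m\sum\Delta(A)\Delta(T\setminus A)$, summed over $m$-subsets $A$
of $E$. Put $K=E\setminus A$.
\end{proof}

Next, let $w_T(t)=\prod_{t'\in T\setminus\{t\}}|t-t'|^{-1}$. Let $P^T_j$,
$0\le j<|T|$, be the orthonormal polynomials for this weight, with leading
coefficients $(h_j^T)^{-1/2}$, and let $\psi_j^T=\sqrt{w_T}\,P_j^T$. For a
partition $\la$ with at most $m$ parts, none larger than $|T|-m$, and for an
$m$-subset $A$ of $T$, put
\[
I(\la,m)=\{\la_i+m-i:1\le i\le m\},\qquad
\psi^T_\la(A)=\det\big(\psi^T_j(t)\big)_{j\in I(\la,m),\,t\in A}.
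\]
Rows and columns of minors are always in increasing order. By the
Cauchy--Binet formula, the $\psi^T_\la$ are an orthonormal basis of the
functions on $m$-subsets. Since $\Delta(A)^2\prod_{t\in A}w_T(t)
=\Delta(A)\Delta(T\setminus A)/\Delta(T)$, the case $\la=\emptyset$ gives
\begin{equation}\label{Zh}
Z_m(T)=\Delta(T)\,h_0^T\cdots h_{m-1}^T.
\end{equation}
The second lemma is a form of the duality in \cite{dBS,Bo}. The conjugate of
$\la$ is written $\la'$.

\begin{lemma}\label{L2}
We have $\psi^T_\la(A)=(-1)^{|\la|}\psi^T_{\la'}(T\setminus A)$.
\end{lemma}

\begin{proof}
Let $n=|T|$. By Lagrange interpolation,
$(-1)^{n-1}\sum_t\sigma(t)\psi^T_i(t)\psi^T_{n-1-j}(t)$ is zero for $i<j$
and positive for $i=j$. These numbers form an orthogonal matrix, which must
therefore be the identity. Thus $\psi^T_{n-1-j}=(-1)^{n-1}\sigma\psi^T_j$.
The matrix $(\psi^T_j(t))$ is orthogonal with determinant $1$. Apply Jacobi's
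theorem on complementary minors to it, and use that $j\mapsto n-1-j$ maps the
complement of $I(\la,m)$ to $I(\la',n-m)$ \cite[I, (1.7)]{Ma}.
\end{proof}

For the third lemma we need
$\phi(u)=\sqrt2\,\Gamma(\frac u2+\frac34)/\Gamma(\frac u2+\frac14)$. It
satisfies
\begin{equation}\label{phi}
\phi(u-\tfrac12)\phi(u+\tfrac12)=u,\qquad \phi(\tfrac12)^2=\tfrac2\pi,\qquad
\phi(u)/\phi(-u)=\tan(\tfrac\pi4+\tfrac{\pi u}2).
\end{equation}
By Stirling's formula, $u^{-1/2}\phi(u)=1+O(u^{-2})$ has a full asymptotic
expansion in powers of $1/u$ for $|\arg u|\le3\pi/4$. Given $L$ and
$\ep\in\{0,1\}$, put
\[
W(z)=\phi(L+z)\phi(L-z)^{2\ep-1},\qquad
a_j=\tfrac12\sqrt{L^2-(j+\ep/2)^2}.
\]
Let $\nu_0=L$ if $\ep=0$, and $\nu_0=\frac12(L^2-\frac14)$ if $\ep=1$.
Define polynomials $\pi_j$ by
\begin{equation}\label{rec}
z\pi_j=a_{j+1}\pi_{j+1}+a_j\pi_{j-1},\qquad
\pi_0=\nu_0^{-1/2},\quad \pi_{-1}=(1-\ep)\pi_0,
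\end{equation}
and let $K(z,z')=\sum_{j=0}^{r-1}\pi_j(z)\pi_j(z')$. The Christoffel--Darboux
formula reads
\begin{equation}\label{CD}
(z-z')K(z,z')=a_r\big(\pi_r(z)\pi_{r-1}(z')-\pi_{r-1}(z)\pi_r(z')\big).
\end{equation}

\begin{lemma}\label{L3}
Fix $c<1$. Let $x$ be real, $x^2+r^2\le cL^2$, and
$\theta=\arcsin(r/\sqrt{L^2-x^2})$. As $L\to\infty$, uniformly in $x$ and $r$,
\begin{align}
|\pi_j(x+u)|&\le CL^{-(1+\ep)/2}e^{(\theta+o(1))|u|}
&&(j\le r,\ u\in\mathbb C),\label{bound}\\
W(x)K(x+u,x+v)&=\frac{\sin(\theta(u-v))}{u-v}+o(1)
&&(u,v\in\mathbb C\text{ bounded}).\label{sine}
\end{align}
\end{lemma}

\begin{proof}
For $j\le r$ write $x=2a_j\cos\omega_j$, with $\omega_j$ in a compact subset
of $(0,\pi)$, and put $\delta_j=1/(2a_j\sin\omega_j)$. Then
$\sum_{j<r}\delta_j=\theta+O(1/L)$. Consider the column vectors
\[
Y_j(z)=\sqrt{a_j/\sin\omega_j}\,
\big(\pi_j(z)-\cos\omega_j\,\pi_{j-1}(z),\ \sin\omega_j\,\pi_{j-1}(z)\big)^t.
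\]
The right-hand side of \eqref{CD} is $\det(Y_r(z),Y_r(z'))$. The vector $Y_0$
is real and constant, and substitution gives $W(x)|Y_0|^2\to1$ and
$W(x)\asymp L^\ep$.

The recurrence takes the form $Y_{j+1}(x+u)=M_j(I+uB_j)Y_j(x+u)$, with
\[
B_j=2\delta_j(\cos\omega_j,-\sin\omega_j)^t(\sin\omega_j,\cos\omega_j).
\]
Here $M_j$ is a real matrix of determinant $1$ which depends smoothly on
$a_j/L$, $a_{j+1}/L$ and $x/L$, and which for $a_{j+1}=a_j$ would be the
rotation $R_j$ by the angle $\omega_j$. Hence $\|M_j\|\le1+C/L$. The matrix
$B_j$ is nilpotent of norm $2\delta_j$, so that the Hermitian part of $uB_j$
has norm $|u|\delta_j$. Consequently
$\|I+uB_j\|=\|e^{uB_j}\|\le e^{|u|\delta_j}$, and \eqref{bound} follows.

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The
antisymmetric part of $B_j$ is $\delta_jJ$. For bounded $u$ we therefore have
\[
M_j(I+uB_j)=R_j\big(I+(e_j+u\delta_j)J+S_j\big)+O(L^{-2}),
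\]
where $e_j=O(1/L)$ is real and independent of $u$, and where $S_j$ is
symmetric of trace zero, with $S_j=O(1/L)$ and $S_{j+1}-S_j=O(L^{-2})$. The
matrices $Q_j=(R_j^{-2}-I)^{-1}S_j$ share these properties of $S_j$. In
particular $R_j^{-1}Q_jR_j=R_j^{-2}Q_j=Q_j+S_j$, whence
\[
(I+Q_{j+1})^{-1}M_j(I+uB_j)(I+Q_j)=R_je^{(e_j+u\delta_j)J}+O(L^{-2}).
\]
The main terms commute and have norm $1+O(1/L)$. On multiplying we get
$Y_r(x+u)=Re^{u\theta J}Y_0+O(|Y_0|/L)$, with a rotation $R$ independent of
$u$. Since $\det(e^{u\theta J}Y_0,e^{v\theta J}Y_0)=|Y_0|^2\sin(\theta(u-v))$,
this proves \eqref{sine} for $|u-v|\ge1$. The maximum principle gives the rest.
\end{proof}

\section{Asymptotics of the multiple sum}

In this section and the next we look at a single row. Let $L=n/2$ and
$X=X_n=\{-L+\frac12,-L+\frac32,\dots,L-\frac12\}$. Fix positive integers
$q_1,\dots,q_p$ with sum $k$. For $\al_1<\dots<\al_p$ in $L+\mathbb Z$, let
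$S$ be the union of the \emph{runs} $X\cap[\al_i,\al_i+q_i]$, and let
$T=X\setminus S$. Let $m+m'=n-k$, and write $d=|m-m'|=2r+\ep$ with
$\ep\in\{0,1\}$. We let $n\to\infty$ along a sequence for which
\begin{equation}\label{reg}
\frac{\al_i}L\to\xi_i,\qquad \frac{m-m'}n\to\eta,\qquad \xi_i^2+\eta^2<1,
\qquad \al_{i+1}-\al_i\to\infty.
\end{equation}
Define $\theta_i\in[0,\pi/2)$ by
$\cos^2\theta_i=(1-\xi_i^2-\eta^2)/(1-\xi_i^2)$. This is the limit of the
angle of Lemma~\ref{L3} at $x=\al_i$.

\begin{theorem}\label{sum}
Let $\Sigma_r^0=\nu_0^r\prod_{j=1}^{r-1}a_j^{2(r-j)}$. Under the assumptions
\eqref{reg},
\[
\Sigma_r(T)\sim\Sigma_r^0\prod_{i=1}^p(\cos\theta_i)^{q_i^2/4}.
\]
\end{theorem}

\begin{proof}
Let $\mathcal C$ consist of the points $\pm L$, $\al_i$ and $\al_i+q_i$. Each
$c\in\mathcal C$ has distance $\frac12$ from exactly one $t\in T$, and we put
$\sigma(c)=\sigma(t)$. Thus $\sigma(-L)=1$, $\sigma(L)=2\ep-1$ and
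$\sigma(\al_i+q_i)=-\sigma(\al_i)$. By passing to subsequences, we may assume
that $\ep$ and the signs $\sigma_i=\sigma(\al_i)$ are constant, and that
$r\ge1$, the case $r=0$ being trivial. We call $(q_i,\sigma_i,\theta_i)$ the
\emph{type} of the $i$-th run.

\smallskip
\emph{Step 1: The weight.} For every positive function $f$, telescoping gives
\begin{equation}\label{tele}
\prod_{t\in T}\big(f(t-\tfrac12)f(t+\tfrac12)\big)^{\sigma(t)}
=\prod_{c\in\mathcal C}f(c)^{\sigma(c)}.
\end{equation}
Take $f(x)=\phi(|e-x|)$. By \eqref{phi} we obtain
$\nu(e)=\frac2\pi W(e)g(e)$, where
\begin{equation}\label{g}
g(e)=\prod_i\left(\frac{\phi(|e-\al_i|)}{\phi(|e-\al_i-q_i|)}\right)^{\sigma_i}
=1+\sum_i\frac{\sigma_iq_i}{2(e-\al_i)}+O\Big(\sum_i(e-\al_i)^{-2}\Big).
\end{equation}

\emph{Step 2: An orthogonality relation.} Put $\al_0=-\infty$ and
$\al_{p+1}=\infty$. For $0\le i\le p$ let $\chi_i(z)=\cot\frac\pi2(z-e)$,
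where $e$ is any element of $E$ between $\al_i$ and $\al_{i+1}$, and define
$\Phi(z)=W(z)\chi_i(z)$ in the strip $\al_i<\operatorname{Re}z<\al_{i+1}$. By
\eqref{phi}, in the first and in the last strip $\Phi(z)$ equals
\[
\phi(-z-L)\phi(L-z)^{2\ep-1}\qquad\text{and}\qquad
(-1)^\ep\phi(z+L)\phi(z-L)^{2\ep-1},
\]
respectively. So the poles of $\Phi$ are the points of $E$ and some points of
$S$. Moreover, $\chi_i-\chi_j=O(e^{-\pi|\operatorname{Im}z|})$ away from the
real axis. It follows that $\Phi$ has one asymptotic expansion in descending
powers of $z$, valid uniformly in all directions. For given $\ep$ its
coefficients are polynomials in $L$, and they do not depend on $S$. For a
polynomial $f$, let $\mathcal L(f)$ be the coefficient of $1/z$ in the
expansion of $f\Phi$. We integrate over a large circle, apply the residue
theorem in each strip, and let the radius tend to infinity. The result is
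\begin{equation}\label{quad}
\mathcal L(f)=\frac2\pi\sum_{e\in E}W(e)f(e)
+\sum_{i=1}^p\int W(\al_i+u)f(\al_i+u)\,d\zeta_i(u).
\end{equation}
The complex measure $\zeta_i$ consists of
$(\chi_i-\chi_{i-1})(\al_i+u)\,du/(2\pi\ii)$ on the imaginary axis, and of
masses $2/\pi$ at the poles of $\chi_i(\al_i+u)$ in $(0,q_i)$. It depends only
on $q_i$ and $\sigma_i$, and its density is $O(e^{-\pi|u|})$.

Suppose for a moment that $S=\emptyset$, so that $n\equiv\ep\pmod 2$. With
$l=|E|-1$, the functional $\mathcal L$ then has the mass
$(\frac32)_j(\frac12+\ep)_{l-j}/(j!\,(l-j)!)$ at $-L+\frac32+2j$. This is the
Hahn weight with parameters $\frac12$ and $\ep-\frac12$, its total mass is
$\nu_0$, and its recurrence \cite[Sec.~9.5]{KLS} is \eqref{rec}. Hence the
monic multiples $\hat\pi_j$ of the $\pi_j$ satisfy
$\mathcal L(\hat\pi_i\hat\pi_j)=\delta_{ij}\nu_0a_1^2\cdots a_j^2$. For fixed
$i,j,\ep$, both sides are polynomials in $L$, and they agree infinitely
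often. Therefore $\mathcal L(\pi_i\pi_j)=\delta_{ij}$ for $i,j<r$, whatever
$S$ and the parity of $n$ may be.

\smallskip
\emph{Step 3: Factorization of a determinant.} Let $\Pi(z)$ be the matrix
$(W(z)\pi_i(z)\pi_j(z))_{0\le i,j<r}$. By the Cauchy--Binet formula,
$\Sigma_r(T)/\Sigma_r^0$ is the determinant of $\frac2\pi\sum_eg(e)\Pi(e)$.
By Step~2, it is therefore equal to $\det(I+\Xi)$, where
\begin{equation}\label{Xi}
\Xi=\frac2\pi\sum_{e\in E}(g(e)-1)\Pi(e)-\sum_i\int\Pi(\al_i+u)\,d\zeta_i(u).
\end{equation}
By \eqref{bound}, on the support of $\zeta_i$ the trace norm of
$\Pi(\al_i+u)$ is at most
\begin{equation}\label{dom}
C(1+|u|)e^{(2\theta_i+o(1))|u|}.
\end{equation}
Since $2\theta_i<\pi$, the integrals in \eqref{Xi} are bounded in trace norm
and have exponentially small tails, uniformly in $n$. The matrices $\Pi(e)$
are positive semidefinite of rank one, and \eqref{quad} now shows that
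\begin{equation}\label{frame}
0\le\sum_{e\in E}\Pi(e)\le C\cdot I.
\end{equation}
Thus $\sum_ec_e\Pi(e)=V^t\operatorname{diag}(c_e)V$ with $\|V\|\le C$, so that
this matrix has Hilbert--Schmidt norm at most $C(\sum|c_e|^2)^{1/2}$.

Let $\Xi_R$ be the part of \eqref{Xi} which comes from points within distance
$R$ of some $\al_i$. By \eqref{g}, we have $\|\Xi\|_2\le C$ and
$\|\Xi-\Xi_R\|_2\le CR^{-1/2}$ in Hilbert--Schmidt norm. The regularized
determinant $\det_2(I+\Xi)=\det(I+\Xi)e^{-\tr\Xi}$ is Lipschitz continuous on
bounded sets for this norm, with constants independent of the dimension
\cite[Theorem~9.2]{Si}. Hence
\begin{equation}\label{Lip}
|{\det}_2(I+\Xi)-{\det}_2(I+\Xi_R)|\le CR^{-1/2}.
\end{equation}

Fix $R$. Then $\det(I+\Xi_R)$ and $\tr\Xi_R$ are the Fredholm determinant and
the trace of the kernel $W(z)K(z,z')$ with respect to a finite measure on $p$
discs of radius $R$. After translation by $-\al_i$, the measure on the $i$-th
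disc converges in total variation, to a limit which depends only on $q_i$ and
$\sigma_i$. On this disc the kernel converges uniformly to the kernel in
\eqref{sine} with $\theta=\theta_i$. Between different discs it tends to
zero, by \eqref{CD} and \eqref{bound}. Hadamard's inequality allows us to pass
to the limit in the Fredholm series. So $\det_2(I+\Xi_R)$ tends to a product
of $p$ factors, the $i$-th of which depends only on $R$ and on the type of the
$i$-th run. Every type occurs with $p=1$ (see Step~5), and thus \eqref{Lip}
shows that each factor has a limit as $R\to\infty$. Using \eqref{Lip} again,
we see that $\det_2(I+\Xi)$ tends to a product of $p$ factors, each depending
only on one type.

\smallskip
\emph{Step 4: The trace.} The terms $1/(e-\al_i)$ in \eqref{g} are not
summable. We remove them with the help of the polynomial
\[
f(z)=\sum_i\frac{\sigma_iq_i}2\,\frac{K(z,z)-K(z,\al_i)}{z-\al_i}.
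\]
It is a combination of products of $\pi_j$ with polynomials of degree less
than $j$, so $\mathcal L(f)=0$. Subtracting \eqref{quad} from the trace of
\eqref{Xi}, and writing $z=\al_i+u$ in the $i$-th integral, we get
\[
\tr\Xi=\frac2\pi\sum_{e\in E}W(e)\big((g(e)-1)K(e,e)-f(e)\big)
-\sum_i\int W(z)\big(K(z,z)+f(z)\big)\,d\zeta_i(u).
\]
By \eqref{frame} we have $W(e)K(e,e)\le C$. So, by \eqref{g}, the summand is
at most
\[
C\sum_i\left(\frac1{(e-\al_i)^2}+\frac{W(e)|K(e,\al_i)|}{|e-\al_i|}\right)
\]
in absolute value. Choose $\xi_0>\max|\xi_i|$ with $\xi_0^2+\eta^2<1$. For
$|e|\le\xi_0L$, the second fraction is $O((e-\al_i)^{-2})$ by \eqref{CD} and
\eqref{bound}. By \eqref{frame}, its sum over all other $e$ is at most
\[
\frac CL\Big(\sum_eW(e)\sum_eW(e)K(e,\al_i)^2\Big)^{1/2}
\le\frac CL\big(\nu_0K(\al_i,\al_i)\big)^{1/2}=O(L^{-1/2}).
\]
The $i$-th integrand obeys the bound \eqref{dom} (for $|u|\le1$, by the
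maximum principle). Finally, for fixed $u$, Lemma~\ref{L3} shows that the
summand or integrand at $\al_i+u$ has a limit which depends only on $u$ and
on the $i$-th type, since the other terms of $f$ contribute $o(1)$. By
dominated convergence, $\tr\Xi$ tends to a sum of $p$ numbers, each depending
only on one type. Together with Step~3, this proves that
\[
\Sigma_r(T)/\Sigma_r^0\to\prod_i\Theta(q_i,\sigma_i,\theta_i)
\]
for a single function $\Theta$, the same for all sequences \eqref{reg}.

\smallskip
\emph{Step 5: Determination of $\Theta$.} Take $n=2l+q$ and one run of length
$q$ in the middle of the row, so that $T=\{\pm(j+\frac{q+1}2):0\le j<l\}$.
Then $\ep=0$, $\sigma_1=(-1)^{l-1}$ and $\sin\theta_1=|\eta|$, and all types
arise in this way. By \cite{SLSS}, \cite[Proposition~2]{SV}, the set $T$ is
the spectrum of the symmetric tridiagonal matrix with zero diagonal whose
off-diagonal entries have the squares
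\[
u_i=\tfrac14i(2l-i)\quad(i\text{ even}),\qquad
u_i=\tfrac14(i+q)(2l-i+q)\quad(i\text{ odd}),\qquad 0<i<2l.
\]
For any Jacobi matrix with spectrum $T$, the first and the last entry of the
unit eigenvector for $t$ have a product of absolute value proportional to
$w_T(t)$. Here the two entries agree up to sign, because $u_i=u_{2l-i}$. So
our matrix is the Jacobi matrix of $w_T$, and \eqref{Zh} gives
$Z_{i+1}Z_{i-1}/Z_i^2=u_i$. From Lemma~\ref{L1} and $Z_{l-r}=Z_{l+r}$ we get
\[
2^{-r}\Sigma_r(T)=Z_{l-r}/Z_l=\prod_{|j|<r}u_{l-j}^{(r-|j|)/2},\qquad
4u_{l-j}=\big(L-(-1)^{l-j}q/2\big)^2-j^2.
\]
The same product, with $L^2-j^2$ in place of $4u_{l-j}$, equals
$2^{-r}\Sigma_r^0$. Therefore
\[
\log\frac{\Sigma_r(T)}{\Sigma_r^0}
=\sum_{|j|<r}(r-|j|)\log\left(1-\frac{(-1)^{l-j}q}{2(L+j)}\right).
\]
Expand the logarithm. The linear terms add up to $O(1/L)$, by two summations
by parts. The terms of order three and higher also give $O(1/L)$. The
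quadratic terms tend to
\[
-\frac{q^2}8\int_{-|\eta|}^{|\eta|}\frac{|\eta|-|t|}{(1+t)^2}\,dt
=\frac{q^2}8\log(1-\eta^2).
\]
Hence $\Theta(q,\pm1,\theta)=(\cos\theta)^{q^2/4}$.
\end{proof}

The numbers which will describe a holey row are
\begin{equation}\label{Om}
\Omega(\la,\mu)=\sum_{A\subseteq T,\ |A|=m}\psi^X_\la(A\cup S)\,\psi^X_\mu(A).
\end{equation}
By the Cauchy--Schwarz inequality, $|\Omega(\la,\mu)|\le1$. We abbreviate
$\Omega(\emptyset,\emptyset)$ by $\Omega_m$, and we put
$a=\frac n4\sqrt{1-\eta^2}$.

\begin{theorem}\label{vac}
Under the assumptions \eqref{reg},
\[
\Omega_m\sim\prod_{i=1}^p\frac{G(1+q_i/2)^2}{(2\pi)^{q_i/2}}
\left(\frac{2\cos\theta_i}a\right)^{q_i^2/4}
\prod_{i<j}\left(\frac{\al_j-\al_i}a\right)^{q_iq_j/2}.
\]
\end{theorem}

\begin{proof}
The weight $w_X$ is proportional to a binomial distribution. So the $P_j^X$
are Krawtchouk polynomials \cite[Sec.~9.11]{KLS}, and
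\begin{equation}\label{hX}
h_j^X=2^{n-1-2j}\frac{j!}{(n-1-j)!}.
\end{equation}
Hence $h^X_0\cdots h^X_{m-1}=H(m)$, where
$H(x)=2^{x(n-x)}G(x+1)G(n-x+1)/G(n+1)$. Lemma~\ref{L2} gives
\begin{equation}\label{OmZ}
\Omega_m^2=\frac{Z_m(T)^2}{H(m)H(m')}\prod_{t\in T}w_X(t).
\end{equation}
We have $\Delta(T)\prod_{t\in T}w_X(t)=\Delta(S)/G(n+1)$. Furthermore,
$\Delta(O)^2\Delta(E)^2=\Delta(T)\mathcal X$, where
$\mathcal X=\prod_{t<t'}(t'-t)^{\sigma(t)\sigma(t')}$. Thus, by
Lemma~\ref{L1},
\begin{equation}\label{Om2}
\Omega_m^2=\frac{4^{\min(m,m')}\Delta(S)\,\mathcal X\,\Sigma_r(T)^2}
{G(n+1)H(m)H(m')}.
\end{equation}

The function
$\Lambda(u)=2^{1/4}G(\frac{u+1}2)G(\frac{u+3}2)/G(\frac{u+2}2)^2$ satisfies
$\Lambda(u-\frac12)\Lambda(u+\frac12)=\phi(u)$ and $\Lambda(u)\sim u^{1/4}$.
Two applications of \eqref{tele} give
$\mathcal X^2=(\pi/2)^{n-k}\prod_{c,c'\in\mathcal C}
\Lambda(|c-c'|)^{\sigma(c)\sigma(c')}$. As the two ends of a run carry
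opposite signs, it follows that
\[
\mathcal X\sim(\pi/2)^{(n-k)/2}\Lambda(0)\,n^{(2\ep-1)/4}
\prod_i\Lambda(0)/\Lambda(q_i).
\]
Next, $H(x)=H(n-x)$ and $H(x+1)H(x-1)/H(x)^2=x(n-x)/4$. By induction on $r$,
this implies $\Sigma_r^0=2^rH(L-\frac d2)/H(L-\frac\ep2)$. Since
$(\log H)''(x)=\log(x(n-x)/4)+o(1)$ if $x$ and $n-x$ are large, we also have
\[
H(m)H(m')\sim a^{k^2/2}H(L-\tfrac d2)^2,\qquad
H(L-\tfrac\ep2)^2\sim(n/4)^{\ep/2}H(L)^2.
\]
We insert these estimates and Theorem~\ref{sum} in \eqref{Om2}, and use
$2\min(m,m')+2r=n-k-\ep$. Then $\ep$ cancels, and we are left with
\[
\Omega_m^2\sim\frac{(2\pi)^{n/2}\Lambda(0)}{n^{1/4}G(n+1)H(L)^2}\cdot
\frac{\Delta(S)}{(2\pi)^{k/2}a^{k^2/2}}
\prod_i\frac{\Lambda(0)}{\Lambda(q_i)}(\cos\theta_i)^{q_i^2/2}.
\]
The first fraction tends to $1$, as is seen from the case $S=\emptyset$, where
$\Omega_m=1$ and $\Sigma_r(T)=\Sigma_r^0$. It remains to use
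$\Delta(S)\sim\prod_iG(1+q_i)\prod_{i<j}(\al_j-\al_i)^{q_iq_j}$ and the
duplication formula for $G$, in the form
$G(1+q)\Lambda(0)/\Lambda(q)=2^{q^2/2}(2\pi)^{-q/2}G(1+q/2)^4$.
\end{proof}

\section{Skew Schur functions as limits}

If several rows contain holes, then we need \eqref{Om} for all $\la$ and
$\mu$. Define $\omega_i\in(0,\pi)$ by $\cos\omega_i=\xi_i/\sqrt{1-\eta^2}$.
Let $\pm\mathbf t$ be the specializations of the ring of symmetric functions
which give the power sums the values
\begin{equation}\label{spec}
\mathsf p_l(\pm\mathbf t)=\pm\sum_iq_i\cos l\omega_i,\qquad l\ge1.
\end{equation}

\begin{theorem}\label{schur}
Assume \eqref{reg}. For fixed partitions $\la$ and $\mu$,
\begin{equation}\label{lim}
\Omega(\la,\mu)/\Omega_m\to
\sum_\kappa s_{\la/\kappa}(\mathbf t)\,s_{\mu/\kappa}(-\mathbf t).
\end{equation}
Moreover, for each $\rho\in(0,1)$ there is a constant $C$ such that, for all
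large $n$ and all $\la$ and $\mu$,
\begin{equation}\label{unif}
|\Omega(\la,\mu)|/\Omega_m\le C\rho^{-|\la|-|\mu|}.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{vac}, the left-hand side of \eqref{unif} is at most $n^C$.
So we may assume that $|\la|,|\mu|\le\sqrt n$.

\smallskip
\emph{Step 1: A change of basis.} On $T$ we have $w_T=Fw_X$, where
$F(x)=\prod_{s\in S}|x-s|$. For $i<|T|$ write
$P_i^X=\sum_{j\le i}c_{ij}P_j^T$, and put
\[
c^{(m)}_{\mu/\kappa}=\det(c_{ij})_{i\in I(\mu,m),\,j\in I(\kappa,m)}
\Big/\prod_{j<m}c_{jj}.
\]
This vanishes unless $\kappa\subseteq\mu$. In \eqref{Om}, use Lemma~\ref{L2}
to replace $\psi^X_\la(A\cup S)$ by
$(-1)^{|\la|}\psi^X_{\la'}(T\setminus A)$. Expand both factors in the
functions $\psi^T_\kappa$ by the Cauchy--Binet formula. The values of $F$
combine into a product over $T$, which does not depend on $A$. Lemma~\ref{L2}
for $T$ and orthonormality then give the exact identity
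\begin{equation}\label{cc}
\Omega(\la,\mu)/\Omega_m
=\sum_\kappa(-1)^{|\la|-|\kappa|}c^{(m')}_{\la'/\kappa'}\,c^{(m)}_{\mu/\kappa}.
\end{equation}
Interchanging $m$ and $m'$ only changes the sign of $\eta$. Hence everything
that we prove about $c^{(m)}$ holds for $c^{(m')}$ too.

\smallskip
\emph{Step 2: The limit.} Let
\[
D(z)=\sum_{l\ge0}D_lz^l=\prod_i(1-2z\cos\omega_i+z^2)^{q_i/2}
=\exp\sum_{l\ge1}\mathsf p_l(-\mathbf t)\frac{z^l}l.
\]
We claim that, for fixed $l\ge0$ and along every sequence $j=m+O(\sqrt n)$,
\begin{equation}\label{cD}
a^{-k/2}c_{j+l,j}\to D_l.
\end{equation}
Equations \eqref{Zh}, \eqref{hX} and \eqref{OmZ} give
\[
c_{jj}^2=h_j^T/h_j^X=(\Omega_{j+1}/\Omega_j)\,(h^X_{j+k}/h^X_j)^{1/2}.
\]
By Theorem~\ref{vac} this is asymptotic to $a^k$, which settles the case $l=0$.

For $l>0$ we adapt the argument behind Szeg\H o's extremal theorem. Let
$\hat P_j=a^{-k/2}P_j^X$, and take inner products with respect to $w_T$. The
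numbers $\langle\hat P_i,\hat P_j\rangle$ are the entries of
$a^{-k}F(\mathcal J)$, where $\mathcal J$ is the Jacobi matrix of $w_X$. In
particular $\|\hat P_i\|\le C$, and so $|c_{ij}|\le Ca^{k/2}$. The matrix
$\mathcal J$ has norm at most $L$, zero diagonal, and off-diagonal entries
$\frac12\sqrt{j(n-j)}$, which are asymptotic to $a$ in our range. The function
$a^{-k}F(ax)$ converges locally uniformly to
$\prod_i|x-2\cos\omega_i|^{q_i}$. Approximating this limit by polynomials, we
find, for fixed integers $l$ and $l'$,
\[
\langle\hat P_{j+l},\hat P_{j+l'}\rangle\to\int|D(z)|^2z^{l-l'},
\]
where $\int$ denotes the mean over the unit circle.

As $\rho\to1^-$, the quotient $D(z)/D(\rho z)$ tends to $1$ boundedly and
almost everywhere on the circle. So, given $\delta>0$, there is a real
polynomial $U(z)=\sum u_lz^l$ with $u_0=1$ and $\int|UD-1|^2<\delta^2$. Put
$U_j=\sum u_l\hat P_{j-l}$. Then
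$\langle U_j,P_j^T\rangle=a^{-k/2}c_{jj}\to1$, and therefore
\[
\|U_j-P_j^T\|^2\to\int|UD|^2-1=\int|UD-1|^2<\delta^2.
\]
Consequently, for large $n$,
\[
a^{-k/2}c_{j+l,j}=\langle\hat P_{j+l},U_j\rangle+O(\delta)
=\int\overline D\,z^l\,UD+O(\delta)=D_l+O(\delta).
\]
This proves \eqref{cD}. By the Jacobi--Trudi identity,
$c^{(m)}_{\mu/\kappa}\to\det(D_{\mu_i-\kappa_j-i+j})
=s_{\mu/\kappa}(-\mathbf t)$. Since
$(-1)^{|\la|-|\kappa|}s_{\la'/\kappa'}(-\mathbf t)=s_{\la/\kappa}(\mathbf t)$,
equation \eqref{lim} follows from \eqref{cc}.

\smallskip
\emph{Step 3: The bound.} Let $\mathsf C$ be the unitriangular matrix with
entries $\rho^{i-j}c_{ij}/c_{jj}$, where $|i-m|,|j-m|\le\sqrt n$. In this
range the convergence in \eqref{cD} is uniform in $j$, and
$|c_{ij}/c_{jj}|\le C$. Summing over the diagonals, we see that $\mathsf C$
differs by $o(1)$ in norm from the triangular Toeplitz matrix with symbol
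$D(\rho z)$. This symbol has no zero in the closed unit disc. Hence
$\mathsf C$ and $\mathsf C^{-1}$ are bounded in norm. By triangularity the
same holds for the block $\mathsf C_0$ with $i,j<m$, whose determinant is $1$.

Let $\kappa\subseteq\mu$. Each of the sets $I(\mu,m)$ and $I(\kappa,m)$ arises
from $\{0,\dots,m-1\}$ by exchanging at most $\sqrt{|\mu|}$ elements, all
within our range. So, up to the order of rows and columns, the corresponding
submatrix of $\mathsf C$ is $\mathsf C_0+\mathsf E$, where $\mathsf E$ has
bounded norm and rank at most $2\sqrt{|\mu|}$. Its determinant
$\det(I+\mathsf C_0^{-1}\mathsf E)$ is at most $C^{\sqrt{|\mu|}}$ in absolute
value. We recover $\pm c^{(m)}_{\mu/\kappa}$ on multiplying it by
$\rho^{|\kappa|-|\mu|}$ and by at most $\sqrt{|\mu|}$ quotients
$c_{ii}/c_{jj}=1+o(1)$. Thus
$|c^{(m)}_{\mu/\kappa}|\le C^{\sqrt{|\mu|}}\rho^{-|\mu|}$. The sum \eqref{cc}
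has at most $C^{\sqrt{|\mu|}}$ nonzero terms. As $\rho<1$ was arbitrary,
\eqref{unif} follows.
\end{proof}

\section{The exact and the asymptotic enumeration}

We return to the $M\times N$ Aztec rectangle, with holes of total charge
$Q=N-M$. Number the rows which contain holes $1,\dots,\ell$ from the bottom.
We identify the $h$-th of them with $X_{n_h}$, where $n_h\in\{N,N+1\}$. Let
$S_h$ be its set of holes, $\varsigma_h=\pm1$ their common charge, and
$Q_h=\varsigma_h|S_h|$. Let $m_h^-$ be $Q_1+\dots+Q_{h-1}$ plus the number of
long rows up to and including this row, and let $m_h^+=m_h^-+Q_h$. Form
\eqref{Om} with $n=n_h$, $S=S_h$ and $m=\min(m_h^-,m_h^+)$. Let
$\Omega^{(h)}(\la,\mu)$ be $\Omega(\la,\mu)$ if the row is short, and
$\Omega(\mu,\la)$ if it is long. Finally, put
\[
\beta_n(x)=\binom{n-1}{\frac{n-1}2+x},\qquad
\gamma_{n,j}=\sqrt{2^{1-n}\binom{n-1}j},\qquad
\gamma_n(\la,m)=\prod_{j\in I(\la,m)}\gamma_{n,j},
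\]
where $\beta_n$ is extended to real $x$ by the gamma function. Our first
result is exact.

\begin{theorem}\label{exact}
Suppose that $0\le m_h^\pm\le n_h$ for all $h$. Then the number of perfect
matchings of the holey Aztec rectangle is
\begin{equation}\label{ex}
2^{MN-\binom N2}\sum\prod_{h=1}^\ell
\frac{\gamma_{n_h}(\la^{h-1},m_h^-)}{\gamma_{n_h}(\la^h,m_h^+)}\,
\Omega^{(h)}(\la^h,\la^{h-1})\prod_{s\in S_h}\beta_{n_h}(s)^{\varsigma_h/2}.
\end{equation}
Here $\la^0=\la^\ell=\emptyset$, and, for $0<h<\ell$, $\la^h$ runs over the
partitions with at most $m_h^+$ parts, none larger than $n_{h+1}-m^-_{h+1}$.
\end{theorem}

\begin{proof}
A perfect matching determines two subsets $A^-$ and $A^+$ of each row. In a
short row, $A^-$ consists of the vertices matched downwards, and $A^+$ of
those not matched upwards. In a long row, $A^-$ consists of the vertices not
matched downwards, and $A^+$ of those matched upwards. Holes count as
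unmatched. Thus $A^+$ arises from $A^-$ by adding the holes if the row is
short, and by taking them away if it is long. We move upwards and record the
number of partial matchings as a function of the current set.

On $X=X_n$ put $f_j=\gamma_{n,j}^{-1}\beta_n^{1/2}\psi^X_j$ and
$f_j^*=\gamma_{n,j}\beta_n^{-1/2}\psi^X_j$. These are dual bases. By the
generating function of the Krawtchouk polynomials \cite[Sec.~9.11]{KLS}, the
values of $f_j$, from left to right, are the coefficients of $1,z,z^2,\dots$
in $(z-1)^j(z+1)^{n-1-j}$. Define the minors $f_\la(A)$ and $f^*_\la(A)$ in
the same way as $\psi^X_\la(A)$. Lemma~\ref{L2} becomes
\begin{equation}\label{ff}
f^*_\la(A)=(-1)^{|\la|}2^{-\binom n2}f_{\la'}(X_n\setminus A).
\end{equation}

Two consecutive rows span a path. Its $(N+1)\times N$ adjacency matrix
$\mathsf B$ acts on coefficient sequences as multiplication by $1+z$. So
$\mathsf Bf_j=f_j$ and $\mathsf B^tf_j^*=f_j^*$ for $j<N$, and
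$\mathsf B^tf_N^*=0$, each function being taken on the appropriate row. Given
subsets of the two rows can be matched in at most one way, which preserves
order. Hence the number of ways is the corresponding minor of $\mathsf B$.

From a long row to the short row above it, $A^+$ is matched with $A^-$. By the
Cauchy--Binet formula, this step sends $f^*_\la$ to $f_\la^*$, or to $0$ if
the first part of $\la$ is too large for the new row. From a short row to the
long row above it, the complements are matched, and the set gains one element.
By \eqref{ff}, this step sends $f_\la^*$ to $2^Nf_\la^*$. It occurs $M$ times.
Within the $h$-th holey row, the size of the set changes from $m_h^-$ to
$m_h^+$, and by \eqref{Om} the function $f_\mu^*$ is sent to
\[
\prod_{s\in S_h}\beta_{n_h}(s)^{\varsigma_h/2}\sum_\la
\frac{\gamma_{n_h}(\mu,m_h^-)}{\gamma_{n_h}(\la,m_h^+)}\,
\Omega^{(h)}(\la,\mu)\,f_\la^*.
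\]
We start at the bottom with $A^-=\emptyset$ and $f^*_\emptyset=1$. At the top,
$A^+$ must be the whole row, where only $\la=\emptyset$ survives and
$f^*_\emptyset=2^{-\binom N2}$. This gives \eqref{ex}.
\end{proof}

We come to the main result. A \emph{run of charge $q$} is a set of $|q|$
consecutive vertices of a row, which is short if $q>0$ and long if $q<0$.

\begin{theorem}\label{main}
Fix nonzero integers $q_1,\dots,q_p$ and $\delta>0$. Let $N\to\infty$, with
$M=N-q_1-\dots-q_p$. From the $M\times N$ Aztec rectangle delete $p$ runs, the
$i$-th of which has charge $q_i$ and midpoint $\frac N2(\xi_i,\eta_i)$. Assume
that $\xi_i^2+\eta_i^2\le1-\delta$ for all $i$. Assume further that any two
runs either satisfy $|\eta_i-\eta_j|\ge\delta$, or lie on the same row at a
distance tending to infinity. Then the number of perfect matchings is
asymptotic to
\begin{multline}\label{final}
2^{\frac{2MN+M+N-(N-M)^2}4}\prod_v\sqrt{\wt(v)}\;
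\prod_{i<j}\dd_{ij}^{\,q_iq_j/2}\\
\times\prod_{i=1}^p\frac{C_{|q_i|}}{N^{q_i^2/4}(1-\eta_i^2)^{|q_i|/4}}
\left(\frac{(1-\xi_i^2-\eta_i^2)(1-\eta_i^2)}{1-\xi_i^2}\right)^{q_i^2/8},
\end{multline}
where $v$ runs over the deleted vertices, $\dd_{ij}$ and $\wt(v)$ are given
by \eqref{dist} and \eqref{wt}, and
$C_q=2^{q^2/2-q/4}\pi^{-q/2}G(1+q/2)^2$.
\end{theorem}

\begin{proof}
By passing to subsequences, we may assume that the points $(\xi_i,\eta_i)$
converge, and that the runs are always distributed over the holey rows in the
same way. Then each holey row satisfies \eqref{reg}. For a row or a run at
height $y=N\eta/2$ put
\[
R=\sqrt{1-\eta^2},\qquad \tau=\sqrt{(1+\eta)/(1-\eta)},
\]
with the index $h$ for rows and $i$ or $j$ for runs. If the $i$-th run lies on
a lower row than the $j$-th, we write $i\prec j$ and $t_{ij}=\tau_i/\tau_j$.
Let $\mathcal M$ be the expression \eqref{ex}, and let $\mathcal M_0$ be the
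term in which all partitions are empty.

\smallskip
\emph{Step 1: The quotient $\mathcal M/\mathcal M_0$.} Relative to
$\mathcal M_0$, the $\gamma$'s give each cell of $\la^h$ of content $c$ the
weight
\[
\left(\frac{n_{h+1}-m_{h+1}^--c}{n_h-m_h^+-c}\cdot
\frac{m_h^++c}{m_{h+1}^-+c}\right)^{1/2}.
\]
For fixed $c$ this is $z_h+o(1)$, where $z_h=\tau_h/\tau_{h+1}$. For large $N$
and all $c$ that occur, the first fraction is at most $1$ and the second at
most $1-\delta/3$. Hence \eqref{unif}, with $\rho$ close to $1$, permits
dominated convergence, and \eqref{lim} yields
\[
\frac{\mathcal M}{\mathcal M_0}=
\sum_{\la^1,\dots,\la^{\ell-1}}\prod_{h=1}^{\ell-1}z_h^{|\la^h|}
\prod_{h=1}^\ell\sum_\kappa
s_{\la^h/\kappa}(\mathbf t_h)\,s_{\la^{h-1}/\kappa}(-\mathbf t_h)+o(1).
\]
Here $\mathbf t_h$ is \eqref{spec} for the runs of the $h$-th row, now with
signed charges; the sign accounts for the transposition in $\Omega^{(h)}$ for
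long rows. We apply repeatedly the skew Cauchy identity
\cite[I.5, Ex.~26]{Ma},
\[
\sum_\la s_{\la/\kappa}(\mathbf t)s_{\la/\mu}(\mathbf t')
=\exp\Big(\sum_{l\ge1}\frac{\mathsf p_l(\mathbf t)\mathsf p_l(\mathbf t')}l\Big)
\sum_\la s_{\mu/\la}(\mathbf t)s_{\kappa/\la}(\mathbf t').
\]
It shows that our sum equals
\begin{multline}\label{cauchy}
\prod_{h<h'}\exp\Big(-\sum_{l\ge1}\frac{(\tau_h/\tau_{h'})^l}l\,
\mathsf p_l(\mathbf t_h)\mathsf p_l(\mathbf t_{h'})\Big)\\
=\prod_{i\prec j}\Big(\big|1-t_{ij}e^{\ii(\omega_i-\omega_j)}\big|\,
\big|1-t_{ij}e^{\ii(\omega_i+\omega_j)}\big|\Big)^{q_iq_j/2}.
\end{multline}
This holds first for formal power series in the $z_h$. It then holds
numerically, since by \eqref{unif} the series converges absolutely for
$|z_h|<1$.

\smallskip
\emph{Step 2: The binomial coefficients in $\mathcal M_0$.} For bounded $c$,
Stirling's formula gives
\[
\beta_n(y+c)\sim\tau^{-2c}\beta_n(y),\qquad \beta_{n+1}(y)\sim(2/R)\beta_n(y).
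\]
The quotient $\gamma_{n_h}(\emptyset,m_h^-)/\gamma_{n_h}(\emptyset,m_h^+)$ is
a product of $|Q_h|$ consecutive factors $\gamma_{n_h,j}^{-\varsigma_h}$. For
short and for long rows alike, the mean value of $j-\frac{n_h-1}2$ over these
factors is $y_h+c_h$, where
$c_h=\frac12(\sum_{h'<h}Q_{h'}-\sum_{h'>h}Q_{h'})$. Hence the $\gamma$'s and
$\beta$'s of the $h$-th row give, asymptotically,
\[
\tau_h^{Q_hc_h}\prod_{s\in S_h}
\left(\frac{2^{n_h-1}\beta_{n_h}(s)}{\beta_{n_h}(y_h)}\right)^{\varsigma_h/2}
\sim\tau_h^{Q_hc_h}\prod_{v\in S_h}
\Big(2^{\varsigma_h(M-\frac12)+\frac12}R_h^{\varsigma_hQ-1}\wt(v)\Big)^{1/2}.
\]
In the last step we replaced $\beta_N(y_h)$ by $(2/R_h)^{Q-1}\beta_{M+1}(y_h)$
for a short row, and $\beta_{N+1}(y_h)$ by $(2/R_h)^{Q+1}\beta_M(y_h)$ for a
long row. Observe that
$\prod_h\tau_h^{Q_hc_h}=\prod_{i\prec j}t_{ij}^{-q_iq_j/2}$.

\smallskip
\emph{Step 3: Collecting the factors.} We have
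$t_{ij}+t_{ij}^{-1}=2(1-\eta_i\eta_j)/(R_iR_j)$, and therefore
\[
\frac{|1-t_{ij}e^{\ii(\omega_i\pm\omega_j)}|^2}{t_{ij}}
=\frac2{R_iR_j}\Big(1-\xi_i\xi_j-\eta_i\eta_j
\pm\sqrt{(1-\xi_i^2-\eta_i^2)(1-\xi_j^2-\eta_j^2)}\Big).
\]
The product of these two expressions is $(2\dd_{ij}/(R_iR_j))^2$. So
\eqref{cauchy} and the powers of $\tau_h$ give each pair $i\prec j$ the factor
\begin{equation}\label{pair}
\big(2\dd_{ij}/(R_iR_j)\big)^{q_iq_j/2}.
\end{equation}
To $\Omega^{(h)}(\emptyset,\emptyset)$ we apply Theorem~\ref{vac}, with
$a\sim NR_h/4$. For two runs of the $h$-th row we have
$\dd_{ij}=R_h|\xi_i-\xi_j|$, so that they receive the same factor
\eqref{pair}. The product of \eqref{pair} over all pairs is
\[
2^{Q^2/4}\prod_i2^{-q_i^2/4}R_i^{-q_i(Q-q_i)/2}\prod_{i<j}\dd_{ij}^{\,q_iq_j/2}.
\]
Apart from $2^{MN-\binom N2}\prod_v\sqrt{\wt(v)}$, the remaining factors from
Step~2 and Theorem~\ref{vac} are
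\[
2^{Q(2M-1)/4}\prod_i2^{|q_i|/4}R_i^{(q_iQ-|q_i|)/2}\,
\frac{G(1+|q_i|/2)^2}{(2\pi)^{|q_i|/2}}
\left(\frac{8\cos\theta_i}{NR_i}\right)^{q_i^2/4}.
\]
Multiplication gives \eqref{final}.
\end{proof}

Since $G(3/2)^2=2^{1/12}e^{1/4}\pi^{1/2}\mathsf A^{-3}$, we have
$C_1=2^{1/3}e^{1/4}\mathsf A^{-3}$, and the case $q_i=\pm1$ of
Theorem~\ref{main} is \eqref{mono}. That formula is invariant under the
reflection $(x,y)\mapsto(y,x)$, which interchanges $M$ with $N$ and reverses
all charges. It therefore also holds if the hypothesis on rows is satisfied by
the columns instead. Two holes at a distance of order $N$ are separated in at
least one of the two directions. Recalling that the Aztec diamond, the case
$M=N$ without holes, has $2^{\binom{N+1}2}$ perfect matchings \cite{EKLP}, we
obtain its monomer--monomer correlation.

\begin{corollary}\label{two}
Fix $\delta>0$. Let $v_i=\frac N2(\xi_i,\eta_i)$, $i=1,2$, be vertices of
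opposite charge in the $N\times N$ Aztec diamond, with
$\xi_i^2+\eta_i^2\le1-\delta$ and $|v_1-v_2|\ge\delta N$. As $N\to\infty$,
deleting $v_1$ and $v_2$ multiplies the number of perfect matchings by a
factor asymptotic to
\[
\frac{2^{2/3}\sqrt e}{\mathsf A^6}
\sqrt{\frac{\wt(v_1)\wt(v_2)}{N\,\dd_{12}}}\;
\prod_{i=1}^2\left(\frac{1-\xi_i^2-\eta_i^2}{(1-\xi_i^2)(1-\eta_i^2)}\right)^{1/8}.
\]
\end{corollary}

As a check, let both holes approach the centre, although the corollary does
not cover this limit. Then $\wt(v_i)$ becomes $\frac12$, and $N\dd_{12}$
becomes $2|v_1-v_2|$. The expression turns into
$2^{-5/6}\sqrt e\,\mathsf A^{-6}|v_1-v_2|^{-1/2}$, which is Hartwig's
asymptotic formula \cite{Ha} for the infinite square lattice, with the same
constant.

\end{document}
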